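\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}
\setlist{itemsep=3pt,topsep=5pt}
\title{Linear-Time Exact Sampling of the Ferromagnetic Ising Model\\
up to the Tree Uniqueness Threshold, and a Barrier Beyond It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
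We study the zero-field ferromagnetic Ising model on graphs with $n$
vertices, $m$ edges, and maximum degree at most $\Delta\ge3$. Miao
recently gave an $\varepsilon$-approximate sampler with expected work
$O(n+m\log^3(n/\varepsilon))$ for $\beta\le\beta_c=\Delta/(\Delta-2)$,
and asked whether near-linear work is possible at every temperature.
We prove the following, where $c>0$ is an absolute constant.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Exact sampling in linear time.}
For $\beta\le\beta_c$, the model can be sampled exactly in $O(n+m)$
expected work, uniformly in $\Delta$ and $\beta$.
\item \textbf{Sharpness of the range.}
For every $\beta>\beta_c$, a sampler that accesses the temperature only
through biased coins needs $\Omega(n^{1+c})$ flips. This class contains
our sampler and the standard Markov chains.
\item \textbf{Superlinear random-cluster mixing.}
For every $\beta>\beta_c$, random-cluster Glauber dynamics can need
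$\Omega(n^{1+c})$ steps. This proves a conjecture of Feng, Guo, and Zhang.
\end{enumerate}
The sampler runs coupling from the past for a chain that replaces all
cycles of an even subgraph at once. The lower bounds come from
bounded-degree graphs whose critical window is polynomially narrower
than $n^{-1/2}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges, and maximum
degree at most $\Delta\ge3$. The zero-field ferromagnetic Ising law with
edge activities $\beta_e\ge1$ is
\[
 \mu(\sigma)\propto\prod_{e=uv\in E:\ \sigma_u=\sigma_v}\beta_e,
 \qquad \sigma\in\{-1,1\}^V.
\]
We write $\mu_{G,\beta}$ when all activities equal $\beta$, and put
\[
 t(\beta)=\frac{\beta-1}{\beta+1},\qquad \beta_c=\frac{\Delta}{\Delta-2}.
\]
The value $\beta_c$, at which $(\Delta-1)t(\beta_c)=1$, is the uniqueness
threshold of the $\Delta$-regular tree.

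The model can be sampled in polynomial time at all temperatures
\cite{JS93,RW99}. For fixed $\beta$, the best general bound is the
$\widetilde O(n^2)$ of Feng, Guo, and Zhang \cite{FGZ26}.
Single-site Glauber dynamics mixes in $O(n\log n)$ steps for fixed
$\Delta$ and $\beta<\beta_c$ \cite{MS13}, but can need $\Omega(n^{3/2})$
steps at $\beta_c$ \cite{CCYZ25}. Miao \cite[Theorem~1.1]{Miao26} avoided
this slowdown with a polymer sampler. It reaches total-variation error
$\varepsilon$ in expected work $O(n+m\log^3(n/\varepsilon))$ for all
$1<\beta\le\beta_c$. That result raises two questions.
\begin{quote}
\emph{Can critical Ising be sampled exactly and in linear time?
Does such fast sampling continue past the tree threshold?}
\end{quote}
The answer to the first is yes. The answer to the second is no for a
class of algorithms that includes the standard Monte Carlo methods.

\subsection{Sampling guarantees and lower bounds}

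\paragraph{Up to and at the threshold.}
Our first theorem removes both the error and the three logarithmic
factors from Miao's bound.

\begin{theorem}[Exact sampling in linear time]\label{thm:exact}
Let $G$ have maximum degree at most $\Delta\ge3$, and suppose that
$1\le\beta_e\le\Delta/(\Delta-2)$ for every edge. Then the zero-field Ising
law can be sampled exactly with expected work $O(n+m)$. The implied
constant is absolute. The same holds for the associated even-subgraph
and random-cluster laws.
\end{theorem}

\paragraph{Beyond the threshold.}
The algorithm of Theorem~\ref{thm:exact} never calculates with the
temperature. It only flips coins whose bias depends on it.

\begin{definition}[Coin sampler]
Fix $\Delta\ge3$ and $\beta_*>1$. A \emph{coin sampler with ceiling
$\beta_*$} is a randomized algorithm that may depend on $\Delta$ and
$\beta_*$. It receives a graph $G$ of maximum degree at most $\Delta$ and
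independent flips of a coin of bias $t(\beta)/t(\beta_*)$, where
$\beta\in(1,\beta_*]$ is not otherwise revealed. For every such $G$ and
$\beta$, its output must be within total-variation distance $1/4$ of
$\mu_{G,\beta}$.
\end{definition}

A constant expected number of flips gives coins of bias $t=t(\beta)$ and
$1/\beta=(1-t)/(1+t)$. For the latter, note that the number of heads of a
$t$-coin before its first tail is even with probability $1/(1+t)$.
Hence the Metropolis, Swendsen--Wang, Wolff, and random-cluster Glauber
dynamics can all be run in this model. In this model, the tree threshold
is exactly where linear-time sampling ends.

\begin{theorem}[The range is sharp]\label{thm:dichotomy}
There is an absolute constant $c>0$ such that the following holds for
every $\Delta\ge3$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta_*\le\beta_c$, some coin sampler with ceiling $\beta_*$ is
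exact and has expected work $O(n+m)$.
\item If $\beta_c<\beta<\beta_*$, there are $n$-vertex graphs of maximum
degree at most $\Delta$, for all large $n$, on which every coin sampler
with ceiling $\beta_*$ makes $\Omega(n^{1+c})$ flips in expectation at
activity $\beta$.
\end{enumerate}
\end{theorem}

Part (ii) allows unlimited computation on the graph. It does not cover
algorithms that calculate with the numerical value of $\beta$. For those
we prove only an implication: a near-linear sampler at any single
$\beta>\beta_c$ would estimate correlations polynomially faster than the
Monte Carlo rate $\varepsilon^{-2}$ (Proposition~\ref{prop:estimate}).

\paragraph{Random-cluster dynamics.}
Feng, Guo, and Zhang \cite{FGZ26} bound the mixing time of random-cluster
Glauber dynamics by $O(nm\log m)$, and conjecture that the true
worst-case bound is not near-linear. We confirm this at every
temperature beyond the threshold.

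\begin{theorem}[Superlinear mixing]\label{thm:rc}
Let $\Delta\ge3$ and $\beta>\beta_c$, and let $c$ be as above. For all large
$n$ there is an $n$-vertex graph of maximum degree at most $\Delta$ on
which single-edge Glauber dynamics for the random-cluster model with
$q=2$ and $p=1-1/\beta$ has mixing time $\Omega(n^{1+c})$.
\end{theorem}

The implied constants in the lower bounds depend on $\Delta$, $\beta$,
and $\beta_*$. The exponent $c$ does not. It is small, and we do not
compute it.

\subsection{Proof strategy}

\paragraph{Replacing all cycles at once.}
Following \cite{Miao26}, we expand each vertex into a path, so that an
even subgraph becomes a family of disjoint cycles. We cover the expanded
graph by disjoint nonbacktracking walks. With a suitable acceptance rule,
the cycles they close contain any prescribed disjoint family with
probability exactly its weight. Given a current configuration, we keep
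the new cycles that avoid it and discard all the old ones. This update
is reversible.

In coupling from the past, each round needs the round before it only at
the vertices of its own cycles. A hitting potential bounds the cost of a
round and contracts by $9/10$, so the costs form a geometric series.
Ordering the edges at each vertex at random in every round makes this
factor independent of $\Delta$.

\paragraph{Narrow critical windows.}
With $N$ coin flips one cannot detect a change in bias much smaller than
$N^{-1/2}$. The lower bounds hold because an Ising sample on $n$ vertices
can detect a change much smaller than $n^{-1/2}$.

\begin{theorem}[Narrow windows]\label{thm:window}
There is an absolute constant $c>0$ with the following property. For
$\Delta\ge3$ and $\beta>\beta_c$ there are $b,\rho>0$ such that, for all
large $n$, some $n$-vertex graph $G$ of maximum degree at most $\Delta$
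has vertices $x,y$ with
\[
 \av{\sigma_x\sigma_y}_{G,\beta+\delta}-\av{\sigma_x\sigma_y}_{G,\beta}
 \ge\min\{b\,n^{(1+c)/2}\delta,\ \rho\}\qquad(0\le\delta\le1).
\]
\end{theorem}

We first construct one finite weighted network with $M$ variable edges
whose two-point function has slope at least $2\sqrt M$. It is obtained by
repeatedly coupling many copies of a system through a nearly critical
Curie--Weiss interaction. We then imitate this network at the given
$\Delta$ and $\beta$, and substitute it into itself. The imitation is the
only step that uses $\beta>\beta_c$.

\subsection{Related work}

\paragraph{Polymer and perfect sampling.}
The closest work is \cite{Miao26}. From it we take the degree reduction,
the use of nonbacktracking walks, and the method of bounding conflicts
by completing a polymer after its first hit. That paper inserts or
deletes one cycle at a time and proves mixing through a log--Sobolev
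inequality. Our update and its analysis are different.

The random family used in our update has Shearer's law
\cite{Shearer85,SS05}. The way we generate it resembles Wilson's
algorithm \cite{Wilson96} and its cycle-rooted version \cite{KK17}.
Coupling from the past is due to Propp and Wilson \cite{PW96}, and
exploring only the relevant past is the clan-of-ancestors idea of
\cite{FFG02}. Blanca, Cannon, and Perkins \cite{BCP22} sample polymer
models perfectly in $O(n\log n)$ expected time, under a decay condition
on the weights that critical cycles do not meet. Near-linear Ising
sampling at all temperatures is known when a consistent external field
is bounded away from zero \cite{CZ23}.

\paragraph{Specific heat and amplification.}
Li and Sokal \cite{LS89} showed that a large specific heat slows cluster
dynamics, and we derive Theorem~\ref{thm:rc} from
Theorem~\ref{thm:window} by their test-function argument. The limit
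$N^{-1/2}$ for independent coins underlies the finite-size scaling bound
of \cite{CCFS86}. Our amplifier is motivated by the positive
specific-heat exponent just below four dimensions \cite{WF72} and by
the analysis of hierarchical models in \cite{BS75}. Its quartic limit is
of the kind studied in \cite{SG73,EN78}. Amplification by recursive
substitution goes back to Moore and Shannon \cite{MS56}. The phase
gadgets we use were developed for hardness of counting
\cite{Sly10,SlySun,CGG16}.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the known results we use.
Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.
Section~\ref{sec:lower} proves Theorem~\ref{thm:window} and its
consequences, and Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Angle brackets denote Ising expectations. We write
$\vol(S)=\sum_{v\in S}\deg v$ and use the convention $(-1)!!=1$.

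\subsection{Markov chains and mixing}

Let $P$ be a finite, irreducible, aperiodic, reversible chain, and let
$(X,X')$ be one step in equilibrium. For every nonconstant $f$, its
spectral gap $\gamma$ and mixing time satisfy
\cite[Chapters~12 and~13]{LP17}
\begin{equation}\label{eq:gap}
 \gamma\le\frac{\E(f(X)-f(X'))^2}{2\Var f(X)},\qquad
 t_{\rm mix}(1/4)\ge(\gamma^{-1}-1)\log2 .
\end{equation}

\subsection{Even subgraphs and random clusters}\label{sec:recovery}

Put $t_e=t(\beta_e)$. The \emph{even-subgraph law} is
$\nu(X)\propto\prod_{e\in X}t_e$, on edge sets $X$ with all degrees even.
The \emph{random-cluster law} gives $A\subseteq E$ weight
$2^{k(A)}\prod_{e\in A}(\beta_e-1)$, where $k(A)$ is the number of
components of $(V,A)$.

Draw $X\sim\nu$ and add each other edge $e$ independently with probability
$t_e$. The result has the random-cluster law \cite{GJ09}, because $A$ has
$2^{|A|-n+k(A)}$ even subsets and $2t_e/(1-t_e)=\beta_e-1$. Independent
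fair signs on its components then have law $\mu$ \cite{ES88}. In
particular, $\av{\sigma_x\sigma_y}$ is the probability that $A$ connects
$x$ to $y$. Both conversions take $O(n+m)$ work.

\subsection{Correlation inequalities and phase gadgets}

We use two facts about finite zero-field ferromagnets.
\emph{Griffiths' inequality} says that $\av{\prod_{v\in U}\sigma_v}$ is
nonnegative and nondecreasing in every coupling \cite{KS68}.
\emph{Newman's inequality} \cite{Newman75} says that, for
$\varphi=\sum_va_v\sigma_v$ with all $a_v\ge0$,
\begin{equation}\label{eq:newman}
 \av{e^{h\varphi}}\le\exp\bigl(h^2\av{\varphi^2}/2\bigr)
 \qquad(h\in\mathbb R).
\end{equation}

\begin{lemma}[Phase gadgets \cite{CGG16}]\label{lem:gadget}
Let $\Delta\ge3$ and $\beta>\beta_c$. There is $\theta\in(0,1)$ such that,
for all $N\ge1$ and $\eta>0$, some graph of maximum degree at most
$\Delta$ has $N$ \emph{attachment vertices} of degree at most $\Delta-1$
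whose joint law at activity $\beta$ is within total variation $\eta$ of
the following law. Draw a uniform hidden sign $s$, and then draw $N$
independent spins of mean $\theta s$.
\end{lemma}

This is the existence part of
\cite[Definitions~6--7 and Lemma~9]{CGG16}; see also
\cite[Section~4]{SlySun}. It is stated there for the antiferromagnet on a
bipartite graph, with two phase marginals $0<q^-<q^+<1$. Take edge activity
$1/\beta$ and zero field, keep the terminals on one side, and flip the
spins on the other. Spin-flip symmetry forces $q^++q^-=1$, and
$\theta=q^+-q^-$.

\subsection{Computational model}

The graph is given by incidence arrays on a word RAM. Drawing a uniform
integer from a given range and flipping a biased coin each cost one unit.
We use the order-maintenance structure of Dietz and Sleator \cite{DS87}.
It inserts an element next to a given element of a list, and decides
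which of two elements comes first, in constant time.

\section{Exact Sampling up to and at the Threshold}\label{sec:exact}

Throughout this section, $r=1/(\Delta-1)$ and $0\le t_e\le r$. By
Section~\ref{sec:recovery}, it suffices to sample $\nu$.

\subsection{Degree reduction and a parallel update}

Call the half-edges at a vertex its \emph{ports}. A \emph{port order}
$\pi$ arranges the ports of each vertex $v$ in a \emph{row}, at positions
$1,\ldots,\deg v$ from left to right. The graph $H_\pi$ has the ports as
its vertices. Consecutive ports in a row are joined by a \emph{link}, and
each edge of $G$ joins its own two ports. We reserve the word \emph{edge}
for the latter.

An even subgraph $X$ of $G$ has a unique even \emph{lift} to $H_\pi$: the
link after position $i$ is present exactly when $X$ uses an odd number of
the first $i$ ports of the row. The lift in the row of $v$ thus depends
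only on the edges of $X$ at $v$. Since $H_\pi$ has maximum degree at most
three, a lift is a family of port-disjoint cycles. Call such a family
\emph{compatible}, and put
\[
 w_C=\prod_{\text{edges }e\in C}t_e,\qquad w(A)=\prod_{C\in A}w_C .
\]
For each $\pi$, lifting identifies $\nu$ with the law proportional to $w$
on compatible families.

\begin{lemma}[Parallel update]\label{lem:update}
Let $\cF$ be a random compatible family such that
$\Prb(A\subseteq\cF)=w(A)$ for every compatible $A$. Then the update
\[
 X\longmapsto\{C\in\cF:\ C\text{ is disjoint from every cycle of }X\}
\]
is reversible for the law proportional to $w$.
\end{lemma}

\begin{proof}
A move from $X$ to $Y$ requires every cycle of $Y$ to be disjoint from
every cycle of $X$. In that case inclusion--exclusion gives
\[
 w(X)\Prb(X\to Y)=w(X)w(Y)\sum_B(-1)^{|B|}w(B),
\]
where $B$ ranges over the compatible families that avoid all ports of $X$
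and $Y$. The condition and the right side are both symmetric in $X$ and
$Y$.
\end{proof}

\subsection{Exploration and first-hit identity}

We now generate such a family. Extend each row on the right by
\emph{phantom} positions, so that it has $\Delta$ positions in all. Given
$\pi$ and $S\subseteq V$, the \emph{sweep from $S$} begins with all ports
unvisited. While some vertex of $S$ has an unvisited port, it starts a
new walk by visiting the first such port in input order. A walk consists
of \emph{passages}. A passage from its \emph{entry port} $x$ runs as
follows.
\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=*]
\item Draw a \emph{target} uniformly from the other $\Delta-1$ positions
of the row.
\item Move along the links toward the target, visiting ports one at a
time. If the next position is a phantom, stop the walk.
\item On reaching the target, a port of some edge $e$, stop the walk with
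probability $1-t_e/r$. Otherwise \emph{cross} $e$, visit its other port,
and begin a passage there.
\end{enumerate}
The walk also stops whenever a step, along a link or across an edge,
leads to a port $z$ that has already been visited. If $z$ was visited by
the same walk, this step closes a cycle $C$. Let $x$ be the entry port of
the passage that visited $z$.
\begin{enumerate}[label=(\alph*)]
\item If the closing step crosses an edge, draw a fresh target for $x$.
Accept $C$ if $z$ lies between $x$ and this target, endpoints included.
\item If the closing step is a link and $z=x$, accept $C$ with probability
$(\Delta-1)/(\Delta+1)$.
\item If the closing step is a link and $z\ne x$, reject $C$.
\end{enumerate}
A cycle \emph{meets} $S$ if it contains a port of a vertex of $S$. The
output $\cF_S$ is the set of accepted cycles that meet $S$. It is
compatible, since the walks are disjoint and each closes at most one
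cycle. Note also that a sweep crosses each edge at most once.

\begin{lemma}[Inclusion probabilities]\label{lem:sweep}
Fix $\pi$ and $S$. If $A$ is a compatible family of cycles that all meet
$S$, then $\Prb(A\subseteq\cF_S)=w(A)$. Consequently, $\cF_S$ has the law
of $\{C\in\cF_V:C\text{ meets }S\}$.
\end{lemma}

\begin{proof}
Let the \emph{history} record the steps, stops, and acceptance decisions
made so far, but not the current target. Fix a cycle $C$, and condition
on the history up to the first visit to a port $z$ of $C$. The cycle can
be accepted only if the walk now goes once around $C$ and returns to $z$.
We claim that it does so and accepts with probability exactly $w_C$.

No other port of $C$ has been visited, so nothing blocks the way. In a
new passage, choosing the port of a specified edge $e$ as target and
crossing $e$ has probability $r\cdot t_e/r=t_e$. The cycle alternates
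between edges and intervals of rows. There are three cases.

\emph{1. The port $z$ is an entry port and $C$ uses the edge at $z$.}
The walk leaves $z$ along a link, so only one direction around $C$ is
possible. It is followed with probability $w_C$. The closing step crosses
an edge and $z=x$, so rule (a) always accepts.

\emph{2. The port $z$ is an entry port and $C$ uses both links at $z$.}
Let $j$ be the position of $z$. In either direction, with probability
$w_C$ the walk crosses all edges of $C$ in order and arrives at the
opposite end of the interval containing $z$. From the right end, $j$
targets lead back to $z$. From the left end, $\Delta-j+1$ targets do.
So $C$ is closed with probability $w_C(\Delta+1)/(\Delta-1)$, and rule
(b) cancels the extra factor.

\emph{3. The port $z$ is reached along a link, in a passage from
$x\ne z$.}
The other end of that link was visited earlier and is not on $C$. Hence
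$C$ uses the edge at $z$ and an interval from $z$ to some port $y$ farther
from $x$. Given the history, the target is uniform on the positions at or
beyond $z$; say there are $k$ of them. The direction that starts with the
edge at $z$ is rejected by rule (c). The other direction needs target
$y$, so it is followed with probability $w_C(\Delta-1)/k$. Rule (a) then
accepts with probability $k/(\Delta-1)$. This proves the claim.

Now consider any time between walks at which no port of $A$ has been
visited. We show by induction on $|A|$ that all of $A$ is accepted with
conditional probability $w(A)$. All ports of $S$ are eventually visited,
so if $A$ is nonempty there is a first visit to one of its cycles, say
$C$. By the claim, $C$ is accepted with conditional probability $w_C$. In
that event the walk ends without touching another cycle of $A$, and
induction applies to $A\setminus\{C\}$.

The last assertion holds because inclusion probabilities determine the
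law of a random finite set.
\end{proof}

\subsection{Coupling from the past}

The sampler has two stages.
\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=*]
\item \textbf{Explore.} Put $S_0=V$. In round $k=0,1,\ldots$, draw a fresh
uniformly random port order $\pi_k$, and let $\cC_k$ be the output of a
sweep from $S_k$. Let $S_{k+1}$ be the set of vertices met by cycles of
$\cC_k$. Stop at the first $K$ with $S_K=\varnothing$.
\item \textbf{Resolve.} Put $Y_K=\varnothing$. For $k=K-1,\ldots,0$, let
$Y_k$ be the set of edges of those cycles of $\cC_k$ that are disjoint from
the lift of $Y_{k+1}$ to $H_{\pi_k}$. Output $Y_0$.
\end{enumerate}
Each $Y_k$ is even, so the lifts are defined.

\begin{lemma}[Exactness]\label{lem:cftp}
If $K$ is finite almost surely, then $Y_0$ has law $\nu$.
\end{lemma}

\begin{proof}
Take independent pairs $(\pi_k,\cF^k)$, where $\cF^k$ is the output of a
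sweep from $V$ in $H_{\pi_k}$. The set $S_k$ depends only on rounds of
smaller index. By Lemma~\ref{lem:sweep}, we may therefore realize $\cC_k$
as the set of cycles of $\cF^k$ that meet $S_k$.

Fix $T$ and draw $X_T\sim\nu$ independently. For $k<T$, obtain $X_k$ by
lifting $X_{k+1}$ to $H_{\pi_k}$, applying the update of
Lemma~\ref{lem:update} with $\cF^k$, and forgetting the links. Each step
preserves $\nu$, so $X_0\sim\nu$.

Suppose $K\le T$. We claim that $X_k$ and $Y_k$ agree on all edges
incident to $S_k$, for $k\le K$. This is vacuous for $k=K$. If it holds
for $k+1$, the two lifts occupy the same ports in the rows of $S_{k+1}$,
so the same cycles of $\cC_k$ are kept. No other cycle of $\cF^k$ has an
edge incident to $S_k$, and the claim follows for $k$. Thus $Y_0=X_0$
whenever $K\le T$. Let $T\to\infty$.
\end{proof}

\subsection{A contracting potential}

The analysis uses a \emph{reference walk} on $G$ that never repeats an
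edge. On its very first step it takes each incident edge with probability
$1/\Delta$. After that, for its $j$th departure from a vertex, it takes
each unused incident edge with probability $r/(2j-1)$. At every step it
stops with the remaining probability. Let $\Prb_x$ be its law when
started at $x$, and define
\[
 h(S)=\Delta\sum_{x\in V}\Prb_x(\text{the walk visits }S),
\]
where the starting vertex counts as visited. The function $h$ is
subadditive, and $h(S)\ge\Delta|S|\ge\vol(S)$.

The factors $2j-1$ match the random port order. Given $k$ disjoint pairs
of ports at one vertex, the intervals they span are disjoint with
probability
\begin{equation}\label{eq:pairing}
 \frac1{(2k-1)!!}.
\end{equation}
Indeed, the induced pairing of the $2k$ relative positions is uniform, and
exactly one pairing gives disjoint intervals.

In the next two lemmas, $S$ is fixed and the sweep from $S$ uses a
uniformly random port order.

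\begin{lemma}[Contraction]\label{lem:contract}
The set $S'$ of vertices met by cycles of $\cF_S$ satisfies
\[
 \E h(S')\le\tfrac9{10}\min\{h(S),2m\}.
\]
\end{lemma}

\begin{proof}
A cycle of $H_\pi$ projects to a closed trail $\Gamma$ of $G$, that is, a
cyclic walk with distinct edges, taken up to rotation and reversal.
Suppose $\Gamma$ has $|\Gamma|$ edges and passes $n_v$ times through $v$.
It comes from a cycle of $H_\pi$, necessarily unique, exactly when its
passes at each vertex span disjoint intervals. By \eqref{eq:pairing} and
Lemma~\ref{lem:sweep}, it occurs in $\cF_S$ with probability at most
\[
 \omega_\Gamma=r^{|\Gamma|}\prod_v\frac1{(2n_v-1)!!}.
\]

Let $E_\Gamma$ be the event that the part of the reference walk after its
first visit to its final vertex is a traversal of $\Gamma$. These events
are mutually exclusive. Condition on the reference walk up to its first
visit to $V(\Gamma)$, at a vertex $v$. So far it has used no edge of
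$\Gamma$ and has not departed from any vertex of $\Gamma$. There are
$2n_v\ge2$ traversals of $\Gamma$ from $v$. Each is followed with
probability $\omega_\Gamma$, or $\omega_\Gamma(\Delta-1)/\Delta$ if $v$ is
the starting vertex. At the end, at least two edges at $v$ are used, and
the next departure would be at least the second. The walk therefore
continues with probability at most $(\Delta-2)r/3$. Since
\[
 2\cdot\frac{\Delta-1}{\Delta}
 \left(1-\frac{\Delta-2}{3(\Delta-1)}\right)
 =\frac{2(2\Delta-1)}{3\Delta}\ge\frac{10}9,
\]
we obtain
$\omega_\Gamma\Prb_x(\text{visit }V(\Gamma))\le\frac9{10}\Prb_x(E_\Gamma)$.
Subadditivity now gives
\[
 \E h(S')\le\sum_{\Gamma\text{ meets }S}\omega_\Gamma\,h(V(\Gamma))
 \le\frac9{10}\,\Delta\sum_x\sum_{\Gamma\text{ meets }S}\Prb_x(E_\Gamma).
\]
The innermost sum is at most $\Prb_x(\text{visit }S)$. It is also at most
$\deg(x)/\Delta$, the probability that the walk moves at all.
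\end{proof}

\begin{lemma}[Number of crossings]\label{lem:cross}
The number $R$ of edges crossed by the sweep from $S$ satisfies
$\E R\le3h(S)$.
\end{lemma}

\begin{proof}
At most $\Delta|S|$ crossings end in $S$. It suffices to show, for
$x\notin S$, that the expected number ending at $x$ is at most
$3\Delta\Prb_x(\text{visit }S)$.

Trace such a crossing back to the last departure of its walk from $S$.
This gives a trail $\gamma=(v_0,\ldots,v_\ell)$ with $v_\ell=x$, in which
only $v_0$ lies in $S$. Let $n_v$ count the indices $0<i<\ell$ with
$v_i=v$. The sweep crosses the edges of a given $\gamma$ consecutively
with probability at most
\[
 W(\gamma)=r^{\ell-1}\prod_v\frac1{(2n_v-1)!!}.
\]
To see this, note first that the internal passages must span disjoint
intervals, which gives the product by \eqref{eq:pairing}. Given the port
order, the first edge is crossed at most once, and each later crossing has
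conditional probability at most $r$.

Extending a trail by one unused edge at its final vertex $v$ multiplies
$W$ by $r/(2n_v+1)$. These factors sum to at most $1/(2n_v+1)\le1$, so we
may regard them as transition probabilities. After the $j$th arrival at
$x$, the probability of a further arrival is then at most $1/(2j-1)$.
Since $1+1+\frac13+\frac1{15}+\cdots<3$, the total weight of our trails is
at most three times the weight of those with $n_x=0$.

If $n_x=0$, the reference walk from $x$ begins with the reversal of
$\gamma$ with probability $W(\gamma)/\Delta$. These events are disjoint,
because each specifies the walk up to its first visit to $S$. Their
probabilities therefore sum to at most $\Prb_x(\text{visit }S)$.
\end{proof}

\subsection{Implementation and work}

To keep the work independent of $\Delta$, we reveal only the part of the
port order that a sweep needs.

\begin{lemma}[Work of a round]\label{lem:work}
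After $O(n+m)$ initialization, a sweep from $S$ with a uniformly random
port order can be simulated in $O(1+|S|+\vol(S)+R+\vol(S'))$ work. This
includes listing the output cycles and the full order of each row of $S'$.
\end{lemma}

\begin{proof}
Say that a port is \emph{named} when it is first inspected as a possible
start, drawn as a target, or reached by a crossing. A target is drawn by
its index in the incidence array, with indices above $\deg v$ standing for
phantoms. For each row, keep the named ports in an array and in an ordered
list with order maintenance. A newly named port is inserted in a uniformly
random gap of the list, the two end gaps included. Everything the
simulation has done depends only on the relative order of the ports named
earlier, so this reveals a uniform port order. One comparison gives the
direction of a passage, and a constant number implement rule (a).

Each named port and each gap carries a label: either ``unvisited'' or the
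passage that went over it. When a new port splits a gap, the port and both
new gaps inherit the label. A passage moves through the list and labels the
gaps and ports it goes over. Between passages, every named port bordering
a visited gap is itself visited. Hence a move along a row can be blocked
only at a named port, and the labels detect all collisions. They also
identify the walk and entry port needed by rules (a)--(c).

There are at most $\vol(S)+R$ passages, so $O(\vol(S)+R)$ ports are named.
Every move in a list either labels an unvisited item or ends a walk. A
closed cycle is read from the list of passages of its walk. Finally we
name the remaining ports of $S'$, store these rows, and clear the entries
that were touched.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Lemma~\ref{lem:contract} gives $\E h(S_k)\le2m(9/10)^k$ for $k\ge1$.
Since $h(S)\ge1$ for nonempty $S$, the number of rounds is finite almost
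surely. By Lemma~\ref{lem:cftp}, the output has law $\nu$.

Resolving round $k$ requires the lift of $Y_{k+1}$ only in the rows of
$S_{k+1}$, followed by one scan of the disjoint cycles of $\cC_k$. This
costs $O(1+\vol(S_{k+1}))$. Round $0$ has at most $m$ crossings and costs
$O(n+m)$. By Lemmas~\ref{lem:cross} and~\ref{lem:work}, the expected cost of
all other rounds is at most an absolute constant times
\[
 \sum_{k\ge1}\E h(S_k)\le18m .
\]
Section~\ref{sec:recovery} converts the output to a random-cluster sample
and then to spins in $O(n+m)$ work.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(i)]
The algorithm uses $\beta$ only through coins of bias $t(\beta)/r$ and
$t(\beta)$. Each is the conjunction of the supplied coin with a private
coin, of bias $t(\beta_*)/r\le1$ or $t(\beta_*)$ respectively.
\end{proof}

\section{Lower Bounds beyond the Threshold}\label{sec:lower}

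\subsection{A finite amplifier}

A \emph{network} consists of a finite set of spins, fixed couplings
$J_{uv}\ge0$, and a list of $M\ge1$ pairs of distinct spins called
\emph{slots}. For $0\le\tau<1$, let $\av{\cdot}_\tau$ denote expectation
under the ferromagnetic weight
\[
 \exp\Bigl(\sum_{uv}J_{uv}\sigma_u\sigma_v\Bigr)
 \prod_{\text{slots }uv}(1+\tau\sigma_u\sigma_v).
\]
If two terminals $x,y$ are specified, the \emph{response} of the network is
$f(\tau)=\av{\sigma_x\sigma_y}_\tau$. It is nondecreasing by Griffiths'
inequality.

Summing out the other spins of a two-terminal system leaves a factor
proportional to $1+\av{\sigma_x\sigma_y}\sigma_x\sigma_y$. Hence
substituting a copy of one network for every slot of another composes
their responses and multiplies their numbers of slots.

\begin{proposition}[Amplifier]\label{prop:amplifier}
Some network with $M\ge2$ slots has $f(1/2)=1/2$ and $f'(1/2)\ge2\sqrt M$.
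\end{proposition}

A \emph{probe} is a network together with an observable
$\varphi=\sum_va_v\sigma_v$, where $a_v\ge0$. Evaluating at $\tau=1/2$, put
\[
 \chi=\av{\varphi^2},\qquad \dot\chi=\partial_\tau\av{\varphi^2},\qquad
 u=3\av{\varphi^2}^2-\av{\varphi^4},\qquad Q=\frac{\dot\chi^2}{Mu}.
\]
We require $\dot\chi>0$ and $u>0$. For example, a single slot with
$\varphi$ the sum of its two spins has $\dot\chi=2$ and $u=15$. The
quantity $Q$ does not change when $\varphi$ is rescaled or when independent
copies are added together. The next lemma shows that a weak interaction
between the copies increases it.

\begin{lemma}[Curie--Weiss step]\label{lem:cw}
There are absolute constants $\kappa>1$ and $\alpha>0$ such that, for every
probe, there is another probe with $Q_{\rm new}\ge\kappa Q$ and
$u_{\rm new}\ge\alpha\chi_{\rm new}^2$.
\end{lemma}

\begin{proof}
\emph{1. The quartic law.}
For $\lambda>0$, let $m_2$ and $m_4$ be the second and fourth moments of the
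density proportional to $\exp(-z^2/2-\lambda z^4/24)$. Use
$|e^{-s}-1+s-s^2/2|\le s^3/6$ for $s\ge0$, and the even Gaussian moments
$1,3,15,105,945,10395$. As $\lambda\downarrow0$,
\begin{align*}
 m_2&=\frac{1-\frac58\lambda+\frac{105}{128}\lambda^2}
           {1-\frac18\lambda+\frac{35}{384}\lambda^2}+O(\lambda^3)
     =1-\tfrac12\lambda+\tfrac23\lambda^2+O(\lambda^3),\\
 m_4&=\frac{3-\frac{35}8\lambda+\frac{1155}{128}\lambda^2}
           {1-\frac18\lambda+\frac{35}{384}\lambda^2}+O(\lambda^3)
     =3-4\lambda+\tfrac{33}4\lambda^2+O(\lambda^3).
\end{align*}
Thus $3m_2^2-m_4=\lambda-\frac72\lambda^2+O(\lambda^3)$ and
$m_4-m_2^2=2-3\lambda+O(\lambda^2)$. It follows that
\begin{equation}\label{eq:gain}
 \frac{\lambda(m_4-m_2^2)^2}{4(3m_2^2-m_4)}=1+\frac\lambda2+O(\lambda^2).
\end{equation}
Fix $\lambda>0$ so small that this ratio exceeds one; then
$3m_2^2-m_4>0$. Choose $\kappa$ strictly between one and the ratio, and
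$0<\alpha<(3m_2^2-m_4)/m_2^2$.

\emph{2. The new probe.}
Take $K$ independent copies of the given probe, and let $\Phi$ be the sum
of their observables. Define constants, not depending on $\tau$, by
\[
 \delta=\Bigl(\frac\lambda{Ku}\Bigr)^{1/4},\qquad A=1+K\chi\delta^2 .
\]
Multiply the weight by $\exp(\delta^2\Phi^2/(2A))$. This adds fixed
nonnegative pair couplings, so the result is a network with $KM$ slots.
Its observable is $\psi=\delta\Phi/A$.

Let $z$ be $\psi$ plus an independent centered Gaussian of variance $1/A$.
Relative to the independent copies and Lebesgue measure, the spins and $z$
have joint density proportional to $\exp(-Az^2/2+\delta z\Phi)$. So the
density of $z$ is proportional to
\begin{equation}\label{eq:density}
 \exp\bigl(-Az^2/2+K\Lambda_\tau(\delta z)\bigr),\qquad
 \Lambda_\tau(h)=\log\av{e^{h\varphi}}_\tau .
\end{equation}

\emph{3. The limit $K\to\infty$.}
At $\tau=1/2$ we have $\Lambda_\tau(h)=\chi h^2/2-uh^4/24+O(h^6)$. The
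exponent in \eqref{eq:density} therefore tends pointwise to
$-z^2/2-\lambda z^4/24$. By \eqref{eq:newman}, it is at most $-z^2/2$.
Dominated convergence shows that the moments of $z$ tend to those of the
quartic law. The added Gaussian does not change the fourth cumulant, and
its variance tends to zero. Hence
\[
 \chi_{\rm new}\to m_2,\qquad u_{\rm new}\to3m_2^2-m_4 .
\]

Next, $\partial_\tau\Lambda_\tau(h)=\dot\chi h^2/2+O(h^4)$ at $\tau=1/2$.
This derivative is also bounded in $h$, being the difference of two
expectations of $\sum_{\text{slots}}\sigma_u\sigma_v/(1+\tau\sigma_u\sigma_v)$.
So it is $O(h^2)$ on the whole line. Differentiating
\eqref{eq:density} and using dominated convergence again gives
\[
 \dot\chi_{\rm new}=\partial_\tau\E z^2
 =\Cov\bigl(z^2,K\partial_\tau\Lambda_\tau(\delta z)\bigr)
 =K\delta^2\Bigl(\frac{\dot\chi}2(m_4-m_2^2)+o(1)\Bigr).
\]
Since $(K\delta^2)^2=\lambda K/u$, the ratio $Q_{\rm new}/Q$ tends to the
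left side of \eqref{eq:gain}. Any sufficiently large $K$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amplifier}]
Start from a single slot and apply Lemma~\ref{lem:cw} finitely many times.
This gives a probe with $M\ge2$, $u\ge\alpha\chi^2$, and $\alpha Q\ge256$.
Add two new spins $x,y$ with the factor
$\exp(h\varphi(\sigma_x+\sigma_y)/2)$. The odds that they agree are
\[
 R(\tau)=\frac{1+f(\tau)}{1-f(\tau)}=\av{\cosh(h\varphi)}_\tau ,
\]
where the expectation is in the probe. Choose $h>0$ with $R(1/2)=3$, so
that $f(1/2)=1/2$. By \eqref{eq:newman}, $h^2\chi/2\ge\log3>1$. By
Griffiths' inequality, every even moment of $\varphi$ is nondecreasing in
$\tau$. Keeping only the quadratic term gives
$R'(1/2)\ge h^2\dot\chi/2\ge\dot\chi/\chi$. Finally $f'(1/2)=R'(1/2)/8$, so
\[
 f'(1/2)^2\ge\frac{\dot\chi^2}{64\chi^2}=\frac{QMu}{64\chi^2}\ge4M.\qedhere
\]
\end{proof}

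Fix this amplifier once and for all. Define the absolute constant $c>0$ by
\begin{equation}\label{eq:c}
 M^{1+c}=2M.
\end{equation}

\subsection{Bounded degree and uniform activity}

Now fix $\Delta\ge3$ and $\beta>\beta_c$. Write $t=t(\beta)$, and take
$\theta$ from Lemma~\ref{lem:gadget}. From here on, constants other than
$c$ may depend on $\Delta$ and $\beta$.

A \emph{pattern} is a simple graph of maximum degree at most $\Delta$ with
two terminals of degree one. Some of its edges are slots, and all the
others have activity $\beta$. Substituting patterns for the slots of a
pattern gives a pattern. A path of $\ell$ edges of activity $\beta$ has
end-to-end correlation $t^\ell$.

\begin{lemma}[Realization]\label{lem:realize}
Let a network have $D$ slots and response $F$. There are patterns with $D$
slots whose responses converge on $[0,1)$, together with their first
derivatives, to $\tau\mapsto\theta^2t^2F(\theta^2\tau)$.
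\end{lemma}

\begin{proof}
Both $F$ and $F'$ are continuous in the fixed couplings. We may therefore
assume that each $J_{uv}$ is an integer multiple of
$J=\operatorname{artanh}(\theta^2t^\ell)$, for some large $\ell$.

Replace every spin by a copy of the gadget of Lemma~\ref{lem:gadget}. Join
the copies for $u$ and $v$ by $J_{uv}/J$ paths of length $\ell$, and by one
slot edge for each slot $uv$. Attach one pendant edge to the copy for each
terminal, and take the two leaves as the new terminals. Use a different
attachment vertex every time. The result is a pattern, and the number $N$
of attachment vertices required does not depend on $\eta$.

Suppose first that the attachment vertices have exactly the ideal law, with
hidden signs $s_v$. Averaging over them given the signs turns each path
into a factor proportional to $1+\theta^2t^\ell s_us_v$, and hence to
$e^{Js_us_v}$. It turns each slot into $1+\theta^2\tau s_us_v$. Given the
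signs, the two leaves are independent, with means $\theta ts_x$ and
$\theta ts_y$. The response would thus be $\theta^2t^2F(\theta^2\tau)$.

The true response is a ratio of two polynomials in $\tau$ of degree at most
$D$. Their coefficients are continuous in the law of the attachment
vertices, and the limiting denominator is positive. Let $\eta\to0$.
\end{proof}

\begin{lemma}[Iterated amplification]\label{lem:iterate}
Let $0<a<\theta^2t^2/2$ and $I=[a,1/2]$. There are $\rho>0$ and an integer
$D\ge2$ with the following property, where $L=D^{(1+c)/2}$. For every
$\tau_0\in I$ and $k\ge1$, there is a pattern with $D^k$ slots and $O(D^k)$
vertices whose response $F_k$ satisfies
\[
 F_k(\tau_0+d)-F_k(\tau_0)\ge\min\{L^kd,\rho\}\qquad(0\le d<1-\tau_0).
\]
The pattern and the number $F_k(\tau_0)$ can be computed from $\tau_0$ with
$O(D^k)$ arithmetic operations.
\end{lemma}

\begin{proof}
Choose $j\ge1$ with $\frac34\theta^4t^2\,2^{j/2}>1$, and put $D=M^j$. By
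\eqref{eq:c}, $L=(2M)^{j/2}$. The $j$-fold composition of the amplifier has
$D$ slots. Its response fixes $1/2$ and has slope at least $(4M)^{j/2}$
there.

Given $\tau\in I$, put the same fixed coupling in parallel with each of
these slots, chosen so that the slot value $\theta^2\tau$ is raised to
$1/2$. This acts on the slot value by
$s\mapsto\tanh(\operatorname{artanh}s+J)$ for some $J>0$, and that map has
slope $\frac34/(1-\theta^4\tau^2)\ge\frac34$ at $\theta^2\tau$. Apply
Lemma~\ref{lem:realize} to the resulting network. At $\tau$, the limiting
response has value $\theta^2t^2/2$, which is interior to $I$, and slope at
least $\frac34\theta^4t^2(4M)^{j/2}>L$. So some pattern with $D$ slots has
a response $g$ with $g\in I$ and $g'>L$ on an open neighborhood of $\tau$.

Finitely many of these neighborhoods cover $I$. By compactness, there is
$\rho>0$ such that every interval $[\tau,\tau+2\rho]$ with $\tau\in I$ lies
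in one of them. Cut $I$ into finitely many intervals of length at most
$\rho$, and assign to each the pattern that works for its left endpoint.
Responses are nondecreasing, so the pattern assigned to any $\tau\in I$
satisfies
\begin{equation}\label{eq:expand}
 g(\tau)\in I,\qquad g(\tau+d)-g(\tau)\ge L\min\{d,\rho\}
 \quad(0\le d<1-\tau).
\end{equation}

Let $g_i$ be the response assigned to $\tau_{i-1}$, and put
$\tau_i=g_i(\tau_{i-1})$. Substitution gives a pattern with response
$F_k=g_k\circ\cdots\circ g_1$. It is made of $1+D+\cdots+D^{k-1}$ patterns
from a fixed finite list, which gives the bounds on size and work. The
inequality follows from \eqref{eq:expand} by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Choose $\ell$ with $t^\ell\le1/2$. Apply Lemma~\ref{lem:iterate} with
$a<\min\{t^\ell,\theta^2t^2/2\}$ and $\tau_0=t^\ell$, and replace every slot
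by a path of length $\ell$. The graph has at most $CD^k$ vertices, for a
constant $C$. Take the largest $k$ with $CD^k\le n$, and add isolated
vertices to reach $n$. Then $L^k=\Omega(n^{(1+c)/2})$.

Raise the activity from $\beta$ to $\beta+\delta$ on the inserted paths
only. This raises the slot value by
$d=t(\beta+\delta)^\ell-t^\ell=\Omega(\delta)$, uniformly for $\delta\le1$.
The terminal correlation therefore rises by at least $\min\{L^kd,\rho\}$.
By Griffiths' inequality, raising the remaining activities cannot lower it.
\end{proof}

\subsection{Consequences for sampling}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(ii)]
Let $G$ consist of $q=\lceil32/\rho^2\rceil$ disjoint copies of the graph of
Theorem~\ref{thm:window} on $\lfloor n/q\rfloor$ vertices, padded with
isolated vertices. Choose $\delta=\Theta(n^{-(1+c)/2})$ so that the terminal
correlation rises by at least $\rho$. For large $n$ we have
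$\beta+\delta<\beta_*$. At either activity, the average of
$\sigma_x\sigma_y$ over the copies has variance at most $1/q$. By
Chebyshev's inequality, $\mu_{G,\beta}$ and $\mu_{G,\beta+\delta}$ are at
total-variation distance at least $1-8/(q\rho^2)\ge3/4$. The two output laws
of a coin sampler are thus at distance at least $1/4$.

Let $T$ be the number of flips at activity $\beta$. We may assume
$\E T<\infty$, and we put $N=\lceil8\,\E T\rceil$, so that
$\Prb(T>N)\le1/8$. Run the sampler at both activities with the same private
randomness, coupling the first $N$ flips optimally. The outputs agree unless
these flips differ or $T>N$. Hence the two laws of $N$ flips are at distance
at least $1/8$. The two biases differ by $O(\delta)$ and are bounded away
from $0$ and $1$, so the relative entropy of these laws is $O(N\delta^2)$.
Pinsker's inequality gives $N=\Omega(\delta^{-2})=\Omega(n^{1+c})$.
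\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
Let $A$ have the random-cluster law on the graph of
Theorem~\ref{thm:window}. Differentiating the probability that $A$ connects
$x$ to $y$ gives
\[
 \sqrt{\Var|A|}\ge\Cov(\mathbf 1_{\{x\leftrightarrow y\}},|A|)
 =(\beta-1)\,\partial_\beta\av{\sigma_x\sigma_y}_{G,\beta}
 \ge(\beta-1)\,b\,n^{(1+c)/2}.
\]
One step of the dynamics changes $|A|$ by at most one. Apply \eqref{eq:gap}
with $f(A)=|A|$.
\end{proof}

The last consequence applies to samplers that know $\beta$. Here work
counts real arithmetic operations, and algorithms may contain constants
depending on $\Delta$ and $\beta$.

\begin{proposition}[Fast sampling would beat the Monte Carlo rate]\label{prop:estimate}
Fix $\Delta\ge3$ and $\beta>\beta_c$. Suppose that $\mu_{G,\beta}$ can be
sampled to any fixed total-variation accuracy in $\widetilde O(n)$ expected
work on all graphs of maximum degree at most $\Delta$. Let $B$ be such a
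graph with $s$ vertices, and let $x\ne y$ be vertices of degree less than
$\Delta$. Then $\av{\sigma_x\sigma_y}_{B,\beta}$ can be estimated within
$\varepsilon$, with probability at least $3/4$, in
$\widetilde O(s\,\varepsilon^{-2/(1+c)})$ expected work.
\end{proposition}

\begin{proof}
Write $\xi$ for the unknown correlation, and choose $\ell$ with
$t^\ell\le1/4$. Attach a path of length $\ell$ to $x$ and an edge to $y$.
Join the two new ends by another path of length $\ell$, and attach a pendant
edge to each of these ends. Call the result $B'$. Its two new leaves have
correlation
\[
 \tau=t^2\,\frac{t^\ell+t^{\ell+1}\xi}{1+t^{2\ell+1}\xi}
 \in[t^{\ell+2},1/2].
\]
The derivative in $\xi$ is bounded below by a positive constant. After
rescaling $\varepsilon$, it suffices to find $\tau$ within $O(\varepsilon)$.

Use Lemma~\ref{lem:iterate} with $a<\min\{t^{\ell+2},\theta^2t^2/2\}$ and the
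least $k\ge1$ such that $L^k\varepsilon\ge\rho$. For a trial value
$\tau_0\in I$, substitute $B'$ for every slot. The resulting graph has
$O(sD^k)=O(s\,\varepsilon^{-2/(1+c)})$ vertices. Its terminal correlation is
at most $F_k(\tau_0)$ if $\tau\le\tau_0$, and at least $F_k(\tau_0)+\rho$ if
$\tau\ge\tau_0+\varepsilon$. Samples of accuracy $\rho/8$ distinguish these
cases, with error exponentially small in their number. Binary search needs
$O(\log(1/\varepsilon))$ trials, and $O(\log(1/\varepsilon))$ samples per
trial suffice.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

The ferromagnetic Ising model is tractable on both sides of the tree
threshold. For coin samplers, the threshold nevertheless separates linear
from polynomially superlinear cost.

\paragraph{The exponent beyond the threshold.}
On bounded-degree graphs, Theorem~\ref{thm:dichotomy} and the mixing bound of
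\cite{FGZ26} place the worst-case number of flips between $n^{1+c}$ and
$\widetilde O(n^2)$. What is the right exponent? A first step would be to
determine how narrow the window in Theorem~\ref{thm:window} can be.

\paragraph{Unrestricted algorithms.}
The question in \cite{Miao26} about near-linear sampling at every fixed
temperature remains open for algorithms that use the value of $\beta$. By
Proposition~\ref{prop:estimate}, a positive answer would give a correlation
estimator that is near-linear in the graph size and polynomially better than
$\varepsilon^{-2}$ in the accuracy. We do not know whether one exists.

\paragraph{External fields.}
Does Theorem~\ref{thm:exact} extend to arbitrary nonnegative fields? The
high-temperature expansion then contains open paths as well as cycles, and
the sweep does not generate them.

\end{document}
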